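# A short proof of the ascension representation for pruned Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Delmas and He showed that the node-pruning process of a Galton–Watson tree, run until it becomes infinite, has the law of the pruning process of Kesten's tree under an independent uniform time scaling. We give a direct proof. On a class of events that determines the law of the whole path, the theorem is the identity
$$F^L=\int_0^F Lx^{L-1}\,dx,$$
where $F$ is an extinction probability and $L$ is a number of leaves. The proof works for every non-degenerate critical offspring law.

## 1. The theorem

### Trees and pruning

Trees are rooted, ordered and locally finite, with the Ulam–Harris labelling: vertices are finite words of positive integers, and the children of $v$ are $v1,\dots,vk_v$. A vertex is a *leaf* if $k_v=0$ and is *inner* otherwise. Write $t^\circ$ for the set of inner vertices of $t$. If $t$ is finite and has $L$ leaves, counting edges gives
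$$\sum_{v\in t^\circ}(k_v-1)=L-1. \tag{1}$$

To *prune* a tree $T$ on a time interval $[0,b]$, give its inner vertices clocks $\xi_v$ that are independent given $T$, with
$$\mathbb P(\xi_v\le s\mid T)=(s/b)^{k_v-1},\qquad 0\le s\le b.$$
Here $0^0=1$. Let $T(s)$ be the set of vertices of $T$ all of whose strict ancestors have clock at most $s$.

Fix an offspring law $p=(p_k)_{k\ge0}$ with mean $1$ and $p_1<1$. Put
$$p^{(u)}_k=u^{k-1}p_k\quad(k\ge1),\qquad p_0^{(u)}=1-\sum_{k\ge1}p_k^{(u)}.$$
The $u\ge0$ for which $p_0^{(u)}\ge0$ form a compact interval $[0,\bar u]$, with $\bar u\ge1$.

### The two processes

Let $(G(u))_{0\le u\le\bar u}$ be the pruning on $[0,\bar u]$ of a Galton–Watson tree with offspring law $p^{(\bar u)}$. Equivalently, it is built from i.i.d. pairs $(K_v,\xi_v)$ of an offspring number and a clock, one pair for each word $v$, with
$$\mathbb P(K_v=k,\ \xi_v\le s)=p_k\,s^{k-1},\qquad k\ge1,\quad 0\le s\le\bar u. \tag{2}$$
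We set $\xi_v=0$ when $K_v=0$. The offspring numbers of $G(u)$ are $K_v\mathbf 1_{\{\xi_v\le u\}}$, so $G(u)$ is a Galton–Watson tree with offspring law $p^{(u)}$. Define the extinction probability and the *ascension time* by
$$F(u)=\mathbb P(G(u)\text{ is finite}),\qquad A=\inf\{u\in[0,\bar u]: G(u)\text{ is infinite}\}.$$
Throughout, $\inf\emptyset=\bar u$.

Let $G^*$ be *Kesten's tree* for $p$ [9, 10], also called the critical tree conditioned on non-extinction. It has a distinguished infinite path from the root, the *spine*. Vertices reproduce independently, with law $(kp_k)_{k\ge1}$ on the spine and law $p$ off it. The spine continues through a uniformly chosen child. Let $(G^*(s))_{0\le s\le1}$ be the pruning of $G^*$ on $[0,1]$.

**Theorem.** *Let $\gamma$ be uniform on $(0,1)$ and independent of $G^*$ and its clocks. Put $A^*=\inf\{u\in[0,\bar u]:F(u)\le\gamma\}$. Then*
$$\bigl(G(u),\ 0\le u<A\bigr)\ \overset{d}{=}\ \bigl(G^*(\gamma u),\ 0\le u<A^*\bigr). \tag{3}$$
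*If $p_0^{(\bar u)}=0$, then $\bar F=1-F$ is a bijection from $[1,\bar u]$ onto $[0,1]$, and $A^*=\bar F^{-1}(1-\gamma)$.*

Both sides of (3) are paths $(\omega(u),0\le u<\zeta)$ with a lifetime $\zeta$. We use the usual coordinate $\sigma$-field, generated by the events $\{u<\zeta,\ v\in\omega(u)\}$. Thus (3) concerns the joint law of the lifetime and the whole path.

### Previous work

Aldous and Pitman [4, Proposition 26] discovered a representation of this kind for Poisson Galton–Watson trees pruned at edges. Abraham, Delmas and He introduced the node pruning above. The case $p_0^{(\bar u)}=0$ of the theorem is their main result [3, Proposition 4.7]. Their proof follows the route of [4] and has the following stages, in the numbering of the arXiv version.

1. Compute the forward transition probabilities and the jump rates of $G$ (Proposition 3.2 and Corollary 3.3).
2. Find a martingale involving the number of leaves (Corollary 3.4).
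3. Compute the law of $G^*(s)$ by induction on the height (Proposition 3.6).
4. Identify $G(u)$ conditioned to be finite with the subcritical tree $G(uF(u))$ (Proposition 4.5).
5. Differentiate the fixed-point equation for $F$, and combine this with stages 1, 2 and 4 to find the law of $(A,G(A-))$ (Proposition 4.6).
6. Match that law with the one from stage 3, and run both processes backwards from their terminal values.

I know of no other proof of this theorem. Analogues for continuum trees appear in [1, 6]. He and Winkel [7] take the discrete results of [3] as an input and pass to a scaling limit. Hu and Sun [8, §3.4] recently treated multitype Poisson trees. They also obtain the law at ascension from jump rates, duality and differentiation, and they deduce the path identity from [4].

### What is new

The proof below uses none of these six stages. It never examines the process at the ascension time, and it never computes the probability that a pruned tree equals a given tree. Instead it prescribes a finite initial part of the tree, with deadlines, and leaves the growth above *all* its leaves unspecified. The probability of such an event is a monomial for each process, and the two monomials agree.

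The hypothesis $p_0^{(\bar u)}=0$ is not needed for (3). The law of $(A,G(A-))$, which was the main step in [3], becomes a corollary (Section 3).

Two ingredients are borrowed. The cancellation $kp_k\cdot\frac1k=p_k$ along the spine is the standard one, as in Lyons, Pemantle and Peres [10]. Abraham and Delmas [2] used a $\pi$-system of grafting events, with one free leaf and no time parameter, to study local limits.

The only results we quote are Dynkin's $\pi$–$\lambda$ theorem and the classical extinction theorem [5, §I.5]. The latter says that the extinction probability is the least fixed point in $[0,1]$ of the offspring generating function. It equals $1$ if the mean is at most $1$ and the offspring number is not identically $1$.

## 2. Proof

### The statement makes sense

We first record routine facts about $F$. By the extinction theorem, $F=1$ on $[0,1]$.

The function $\psi(x)=\sum_kp_kx^k-x$ is continuous and strictly convex on $[0,\bar u]$, with $\psi(1)=\psi'(1)=0$. So it decreases strictly on $[0,1]$ and increases strictly on $[1,\bar u]$. For $u\in[1,\bar u]$, the generating function of $p^{(u)}$ is
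$$s\longmapsto s+\frac{\psi(us)-\psi(u)}{u}.$$
Hence $uF(u)$ is the least root $x\ge0$ of $\psi(x)=\psi(u)$. Since $0\le\psi(u)=p_0-up_0^{(u)}\le\psi(0)$, we get
$$uF(u)=\bigl(\psi|_{[0,1]}\bigr)^{-1}(\psi(u)).$$

It follows that $uF(u)\le1$, that $F$ is continuous on $[0,\bar u]$, and that $uF(u)$ and $F(u)$ decrease strictly on $[1,\bar u]$. If $p_0^{(\bar u)}=0$, then $F(\bar u)=0$, which gives the last sentence of the theorem.

For $u<\bar u$, we have $A>u$ exactly when $G(r)$ is finite for some $r>u$. By continuity and monotonicity of $F$,
$$\mathbb P(A>u)=F(u),\qquad \{A^*>u\}=\{\gamma<F(u)\},\qquad 0\le u<\bar u. \tag{4}$$
In particular $\gamma u\le1$ whenever $u<A^*$, so the right side of (3) is well defined.

### Proof of (3)

Fix a time $u\in[0,\bar u)$ and a finite tree $t$, with offspring numbers $k_v$ and $L$ leaves. Fix deadlines $s_v\in[0,u]$ for $v\in t^\circ$, non-decreasing along each path from the root. These data define a *test event* for a path $\omega$:
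$$C=\bigl\{\zeta>u,\text{ and each }v\in t^\circ\text{ belongs to }\omega(s_v)\text{ and has exactly }k_v\text{ children there}\bigr\}.$$
Put
$$w=\prod_{v\in t^\circ}p_{k_v}\,s_v^{\,k_v-1}.$$
We show that both sides of (3) give $C$ the probability $wF(u)^L$.

**Step 1: the Galton–Watson side.** Here the test event is $E\cap\{A>u\}$, where
$$E=\{K_v=k_v\text{ and }\xi_v\le s_v\text{ for all }v\in t^\circ\}.$$
By (2), $\mathbb P(E)=w$.

For each leaf $\ell$ of $t$, the pairs indexed by $\ell$ and its descendants define a copy $G_\ell$ of the process $G$, with ascension time $A_\ell$. These $L$ copies are independent of each other and of $E$. On $E$, for every $r\ge u$, the tree $G(r)$ consists of $t$ with $G_\ell(r)$ grafted at each leaf $\ell$. So, on $E$, we have $A>u$ if and only if $A_\ell>u$ for every $\ell$. By (4), the test event has probability
$$w\,F(u)^L.$$

**Step 2: the Kesten side.** Let $D$ be the event that each $v\in t^\circ$ belongs to $G^*$ and has $k_v$ children there. On $D$, the spine passes through exactly one leaf of $t$.

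For a given leaf $\ell$, the probability that $D$ occurs and the spine passes through $\ell$ is $\prod_{v\in t^\circ}p_{k_v}$. Indeed, each strict ancestor $v$ of $\ell$ contributes $k_vp_{k_v}\cdot\frac1{k_v}$, and every other $v\in t^\circ$ contributes $p_{k_v}$. Therefore
$$\mathbb P(D)=L\prod_{v\in t^\circ}p_{k_v}. \tag{5}$$

Now condition on $\gamma=x$. By (4), the test event requires $x<F(u)$. For such $x$, it says that $D$ occurs and that the clock of each $v\in t^\circ$ is at most $xs_v$, where $xs_v\le1$. By (5) and (1), this has probability
$$L\prod_{v\in t^\circ}p_{k_v}(xs_v)^{k_v-1}=w\,Lx^{L-1}.$$
So the test event has probability
$$w\int_0^{F(u)}Lx^{L-1}\,dx=w\,F(u)^L.$$

**Step 3: test events determine the law.** Both processes take values in the set of paths along which a vertex, once it has children, keeps exactly those children. We work on this set.

Take two test events, with data $(u,t,s)$ and $(u',t',s')$. They are disjoint if some common inner vertex has different offspring numbers in $t$ and $t'$. Otherwise their intersection is the test event with data
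$$\bigl(\max(u,u'),\ t\cup t',\ \min(s,s')\bigr),$$
where an undefined deadline counts as $+\infty$. So the test events and the empty set form a $\pi$-system.

The event $\{u<\zeta,\ v\in\omega(u)\}$ is the union, over the countably many finite trees $t$ containing $v$, of the test events with time $u$, tree $t$ and all deadlines equal to $u$. To see that the union covers it, take for $t$ the tree $\omega(u)$ truncated at the generation of $v$. So this $\pi$-system generates the $\sigma$-field, and Dynkin's theorem gives (3). ∎

**Remark 1 (why a uniform variable appears).** Suppose $p_0^{(\bar u)}=0$. Then the variables $F(A_\ell)$ in Step 1 are independent and uniform. Their maximum, $F(\min_\ell A_\ell)$, has density $Lx^{L-1}$. In Step 2, the choice of the leaf on the spine supplies the factor $L$, and the time scaling supplies the factor $x^{L-1}$.

**Remark 2 (Kesten's convergence theorem is not needed).** The proof uses nothing about the law of $G^*$ except (5). If $G^*$ is defined instead as the local limit of the $p$-Galton–Watson tree conditioned to reach generation $n$, then (5) is just as quick.

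Let $h_n$ be the probability of reaching generation $n$, and let $g$ be the generating function of $p$. Then $h_n\to0$ and $h_{n+1}/h_n=(1-g(1-h_n))/h_n\to g'(1)=1$. Write $|\ell|$ for the generation of a leaf $\ell$ of $t$. For large $n$, the conditional probability of the prescribed offspring numbers is
$$\Bigl(\prod_{v\in t^\circ}p_{k_v}\Bigr)\,\frac{1-\prod_\ell\,(1-h_{n-|\ell|})}{h_n},$$
and this tends to $L\prod_{v\in t^\circ}p_{k_v}$.

## 3. The tree just before ascension

The theorem also gives [3, Proposition 4.6]. The law of $A$ is in (4). If $p_0^{(\bar u)}=0$, then $A<\bar u$ almost surely and $(A,F(A))\overset d=(\bar F^{-1}(1-\gamma),\gamma)$, since $A\overset d=A^*$. It remains to describe
$$G(A-)=\bigcup_{u<A}G(u).$$
Write $\hat u=uF(u)$ and $\mu(r)=\sum_kkp_k^{(r)}$.

**Corollary.** *Conditionally on $A=u\in(1,\bar u)$, the tree $G(A-)$ has the law of $G^*(\hat u)$ and is almost surely finite. For every finite tree $t$ with $L$ leaves,*
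$$\mathbb P\bigl(G(A-)=t\mid A=u\bigr)=\frac{(1-\mu(\hat u))\,L}{p_0^{(\hat u)}}\ \mathbb P\bigl(G(\hat u)=t\bigr).$$

*Proof.* The variable $A^*$ is independent of $G^*$ and its clocks. On $\{A^*=u\}$ we have $\gamma=F(u)$. So, by (3), the conditional law of $G(A-)$ is that of $\bigcup_{s<r}G^*(s)$, where $r=\hat u\in(0,1)$. This union equals $G^*(r)$ almost surely, because no clock has an atom at $r$.

The spine vertices have clocks exceeding $r$ independently, each with probability
$$\sum_{k\ge1}kp_k(1-r^{k-1})=1-\mu(r)>0.$$
So $G^*(r)$ contains only finitely many of them. The trees hanging off the spine are critical, hence finite. Thus $G^*(r)$ is finite.

Finally, split the event $\{G^*(r)=t\}$ according to which leaf of $t$ lies on the spine. As in Step 2, each inner vertex $v$ contributes $p^{(r)}_{k_v}$. The leaf on the spine contributes $1-\mu(r)$, and every other leaf contributes $p_0^{(r)}$. Hence
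$$\mathbb P(G^*(r)=t)=L\,(1-\mu(r))\,\bigl(p_0^{(r)}\bigr)^{L-1}\prod_{v\in t^\circ}p^{(r)}_{k_v}=\frac{(1-\mu(r))\,L}{p_0^{(r)}}\,\mathbb P(G(r)=t).\qquad∎$$
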